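\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{cite}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\RR}{{\mathbb R}}

\begin{document}
\title{Densities of 3-vertex graphs\\ by deleting neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Glebov, Grzesik, Hu, Hubai, Kr\'al' and Volec described which pairs of densities of $3$-vertex graphs occur in large graphs.
Their main result is the description for the triangle and the $3$-vertex graph with one edge.
We give a short and elementary proof of this result.
It needs neither flag algebras nor the theorems of Razborov, of Pikhurko and Razborov, and of Lo, on which the original argument rests.
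The new ingredient is a rule for updating vertex weights while neighborhoods are deleted from a graph.
\end{abstract}

\section{Introduction}

A basic question of extremal graph theory is how the density of one small subgraph restricts the density of another.
Goodman~\cite{goodman} showed that triangles and independent triples together make up
asymptotically at least a quarter of all triples of vertices.
Fisher~\cite{fisher} found the least triangle density for edge densities up to $2/3$,
and Razborov~\cite{razborov08} found it for all edge densities.
The regions arising in such problems are often not convex, and few of them are known exactly;
see~\cite{lmr} for the case of an edge and an induced subgraph.

We use the notation of~\cite{gghhkv}.
For $k=0,1,2,3$, the graph with three vertices and $k$ edges is denoted by $H_k$.
The graph $H_2$ is called the \emph{cherry} and $H_1$ the \emph{co-cherry}.
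The \emph{density} $d(H_k,G)$ is the proportion of $3$-element vertex sets of $G$ that induce $H_k$.
The set $S\subseteq\RR^4$ consists of all limits $(d_0,d_1,d_2,d_3)$ of the vectors of these four densities
along sequences of graphs with orders tending to infinity.
It is a closed set, and we write $S_{ij}$ for its projection to the coordinates $d_i$ and $d_j$.

Huang, Linial, Naves, Peled and Sudakov~\cite{hlnps} found $S_{03}$.
Up to taking complements, three projections remain, and
Glebov, Grzesik, Hu, Hubai, Kr\'al' and Volec~\cite{gghhkv} described all of them.
The difficult one is $S_{13}$.
Its boundary includes a concave arc and a convex arc.
For the concave arc, the argument in~\cite{gghhkv} uses the differential method of flag algebras~\cite{razborov07},
the theorem of Lo~\cite{lo} on triangles in graphs of large minimum degree,
and a six-variable optimization with more than a dozen cases.
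For the convex arc, it uses Razborov's theorem and
the description of its extremal graphs by Pikhurko and Razborov~\cite{pr}.
We are not aware of any other proof.

We prove the description of $S_{13}$ (Theorem~\ref{thm-tr-cc}) without any of these tools.
For the concave arc, we delete neighborhoods of vertices one at a time,
as Chase~\cite{chase} did to bound the number of triangles in a graph of given maximum degree.
Chase also pointed out that his theorem and Lo's are related;
see~\cite{cgltY} for recent work on regular graphs.
The extremal graphs for the concave arc are not regular, and the deletion process alone does not give a tight bound.
We therefore put weights on the vertices and update them after each deletion.
Averaging over deleted neighborhoods with degree-dependent weights is familiar from the work of Shearer~\cite{shearer}.
What we believe to be new is the update rule and the invariant that it preserves (Lemmas~\ref{lm-step} and~\ref{lm-parts}).
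They reduce the problem to maximizing a cubic polynomial in one variable.
The convex arc follows directly from a property of the independence polynomial that goes back to Fisher~\cite{fisher}.
All extremal constructions are taken from~\cite{gghhkv}.

Sections~\ref{sec-limits} and~\ref{sec-tr} contain the tools, with proofs, and Section~\ref{sec-tr-cc} treats $S_{13}$.
For completeness, we derive the two easy projections in Sections~\ref{sec-ch-cc} and~\ref{sec-tr-ch}.
Razborov's theorem is used only for $S_{23}$, whose description is stated in terms of his function.

\section{Graphs and graph limits}
\label{sec-limits}

We prove upper bounds for finite graphs.
Let $G$ be a graph with vertex set $V$ and $n=|V|$.
\emph{Every vertex is considered to be adjacent to itself}, so the neighborhood $N(v)$ contains $v$.
For $X\subseteq V$, we set
\[\deg_X(v)=\frac{|X\cap N(v)|}{n},\]
and we let $t(X)$ be the number of ordered triples in $X^3$ with pairwise adjacent entries, divided by $n^3$.
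We write $\deg$ for $\deg_V$.

Choose three vertices independently and uniformly, and
let $d_k$ be the probability that exactly $k$ of the three pairs are adjacent.
We call $(d_0,d_1,d_2,d_3)$ the \emph{profile} of $G$; note that $d_3=t(V)$.
Since $|d_k-d(H_k,G)|\le 3/n$, every point of $S$ is a limit of profiles of graphs.

Graph limits serve only to describe constructions.
A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$, and $\deg(v)=\int_0^1W(v,u)\,\mathrm{d}u$.
Its profile is defined by choosing three independent uniform points of $[0,1]$ and
joining each pair $u,v$ independently with probability $W(u,v)$.
Random graphs sampled from $W$ in this way show that the profile of every graphon lies in $S$~\cite{ls}.
A graphon is a \emph{union of cliques} if $[0,1]$ is split into parts such that
it equals one inside the parts and zero between them.
The \emph{complement} of $W$ is $1-W$.

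\begin{proposition}
\label{prop-id}
The profile of a graph or a graphon satisfies $d_0+d_1+d_2+d_3=1$ and, for a uniformly random vertex $v$,
\begin{align}
d_1&=3d_3+\tfrac38-6\,\EE\left(\deg(v)-\tfrac14\right)^2,\label{eq-var}\\
d_1+d_2&=\tfrac34-3\,\EE\left(\deg(v)-\tfrac12\right)^2.\label{eq-goodman}
\end{align}
\end{proposition}

\begin{proof}
The first claim is clear.
Counting edges and pairs of edges in a random triple gives
$3\,\EE\deg(v)=d_1+2d_2+3d_3$ and $3\,\EE\deg(v)^2=d_2+3d_3$.
Both identities follow by expanding the squares.
\end{proof}

By the next proposition, constructions are needed only on the upper boundaries of $S_{13}$ and $S_{23}$.

\begin{proposition}
\label{prop-fill}
Let $k\in\{1,2\}$, and let $(d_0,d_1,d_2,d_3)$ be the profile of a graphon $W_0$ with $0<d_3<1$.
Then $(d,d_3)\in S_{k3}$ for every $d\in[0,d_k]$.
\end{proposition}

\begin{proof}
The indicator function of $[0,a]^2$ has cherry density zero, and its complement has co-cherry density zero.
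In both families, the triangle density takes every value in $[0,1]$ as $a$ varies.
So there is a graphon $W_1$ with triangle density $d_3$ and with $H_k$-density zero.
For $\theta\in[0,1]$, let $W_\theta=(1-\theta)W_0+\theta W_1$ and
\[W_{\theta,s}=\begin{cases}(1+s)W_\theta&\text{if $s\in[-1,0]$,}\\ (1-s)W_\theta+s&\text{if $s\in[0,1]$.}\end{cases}\]
For fixed $\theta$, the triangle density of $W_{\theta,s}$ is non-decreasing in $s$ and goes from $0$ to $1$.
On each of $[-1,0]$ and $[0,1]$ it is a polynomial in $s$,
so it is either strictly increasing there or constantly equal to $0$ or $1$.
Hence it equals $d_3$ for exactly one value $s=s(\theta)$.
The function $s(\theta)$ is bounded and has a closed graph, so it is continuous.
As $s(0)=s(1)=0$, the density of $H_k$ in $W_{\theta,s(\theta)}$ moves continuously from $d_k$ to $0$.
\end{proof}

\section{Triangle density}
\label{sec-tr}

This section contains two known facts in the form that we need.
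The first is the averaging inequality of Chase~\cite{chase}; see also Chao and Dong~\cite{cd}.

\begin{lemma}
\label{lm-chase}
Every set $X$ of vertices of a graph satisfies
\[\sum_{v\in X}\bigl(t(X)-t(X\setminus N(v))\bigr)\le\sum_{v\in X}\deg_X(v)^3.\]
\end{lemma}

\begin{proof}
Given $(v_1,v_2,v_3,v_4)\in X^4$, let $Q$ be the simple graph on $\{1,2,3,4\}$
in which $ij$ is an edge when $v_i$ and $v_j$ are adjacent.
Call $i$ \emph{attached} if the other three vertices of $Q$ form a triangle and $i$ is joined to at least one of them.
Call $i$ \emph{dominating} if it is joined to all three.
After multiplication by $4n^3$, the left side counts attached indices over all quadruples, and
the right side counts dominating indices.
If $Q$ has an attached index, then $Q$ is a triangle with a pendant edge, $K_4$ minus an edge, or $K_4$.
The two counts for $Q$ are then both equal to $1$, $2$ or $4$, respectively.
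\end{proof}

The second fact is the idea behind Fisher's bound~\cite{fisher}, stated for the complement.
The argument about the smallest root is standard; compare~\cite{hm,ss}.

\begin{lemma}
\label{lm-fisher}
Let $(d_0,d_1,d_2,d_3)\in S$ and $z_0>0$, and let
\[P(z)=1-z+\frac{3d_0+2d_1+d_2}{6}\,z^2-\frac{d_0}{6}\,z^3.\]
If $P$ is positive on $[0,z_0]$, then $P'(z_0)\le 0$.
\end{lemma}

\begin{proof}
The hypothesis is an open condition on the $d_k$ and the conclusion is a closed one.
So it suffices to consider the profile of an $n$-vertex graph with vertex set $V$.
For $X\subseteq V$, let $I_X(z)$ be the sum of $(-z/n)^{|A|}$
over all sets $A\subseteq X$ in which no two distinct vertices are adjacent.
Then $P$ is the cubic Taylor polynomial of $I_V$ at zero, and
\[I_X=I_{X\setminus\{v\}}-\frac zn\,I_{X\setminus N(v)}\quad(v\in X),\qquad\quad
I_X'=-\frac1n\sum_{v\in X}I_{X\setminus N(v)}.\]
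Let $\rho$ be the least positive number that is a root of some $I_X$; it exists since $I_{\{v\}}(n)=0$.
All the polynomials $I_X$ are non-negative on $[0,\rho]$.
The first identity gives $I_V(\rho)\le I_X(\rho)$ for every $X$, so $I_V(\rho)=0$.
The second identity gives $I_V'\le0$ on $[0,\rho]$ and, when applied four times, $I_V^{(4)}\ge0$ on $[0,\rho]$.
By Taylor's theorem, $P\le I_V$ and $P'\le I_V'\le 0$ on $[0,\rho]$.
In particular $P(\rho)\le0$, so $z_0<\rho$ and $P'(z_0)\le0$.
\end{proof}

\section{Triangle vs.~co-cherry projection}
\label{sec-tr-cc}

We first recall the boundary curve from~\cite{gghhkv}, together with the graphons that attain it.
For $\sigma\in[1/4,1/3]$, let
\begin{align*}
h_{A,1}(\sigma)&=\frac{9-48\sigma+114\sigma^2-120\sigma^3+3(1-2\sigma)(4\sigma-1)^2\sqrt{5-12\sigma}}{10-24\sigma},\\
h_{A,3}(\sigma)&=\frac{2-18\sigma+57\sigma^2-60\sigma^3}{5-12\sigma}.
\end{align*}
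These formulas become simpler in the parameters
\begin{equation}
r=\sqrt{5-12\sigma}\in[1,\sqrt2]\qquad\text{and}\qquad\varepsilon=\sigma-\frac14=\frac{2-r^2}{12},
\label{eq-par}
\end{equation}
namely
\begin{equation}
h_{A,3}(\sigma)=\frac1{16}+\varepsilon^2\Bigl(5+\frac2{r^2}\Bigr),\qquad
h_{A,1}(\sigma)=\frac12+h_{A,3}(\sigma)+4\varepsilon^2\Bigl(r+\frac1r\Bigr).
\label{eq-hA}
\end{equation}
In particular, $h_{A,3}$ increases from $1/16$ to $1/9$.

Let $\tau=1/4-\varepsilon=(1+r^2)/12$ and $a=2\varepsilon/r$, so that $0\le a\le1/6\le\tau$.
Take a union of four cliques of measures $\sigma,\sigma,\tau,\tau$, and change the value between the last two to $a/\tau$.
The resulting graphon has triangle density $2\sigma^3+2\tau^3+6\tau a^2=h_{A,3}(\sigma)$.
Its degrees are $\sigma$ and $\tau+a$, so
\[6\,\EE\left(\deg(v)-\tfrac14\right)^2=12\sigma\varepsilon^2+12\tau(a-\varepsilon)^2
=\varepsilon^2\Bigl(10+\frac4{r^2}-4r-\frac4r\Bigr).\]
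By (\ref{eq-var}) and (\ref{eq-hA}), its co-cherry density is $h_{A,1}(\sigma)$.

For $\sigma\in[1/3,1/2]$, the union of three cliques of measures $\sigma,\sigma,1-2\sigma$
has co-cherry and triangle densities
\[h_{B,1}(\sigma)=6\sigma-18\sigma^2+18\sigma^3\qquad\text{and}\qquad h_{B,3}(\sigma)=1-6\sigma+12\sigma^2-6\sigma^3.\]
Since $h_{B,3}'(\sigma)=6(1-\sigma)(3\sigma-1)$, the function $h_{B,3}$ increases from $1/9$ to $1/4$.
The boundary curve is the continuous function
\[g_t(x)=\begin{cases}
3x+\frac38&\text{if $x\in[0,1/16]$,}\\
h_{A,1}(h_{A,3}^{-1}(x))&\text{if $x\in(1/16,1/9)$,}\\
h_{B,1}(h_{B,3}^{-1}(x))&\text{if $x\in[1/9,1/4)$,}\\
1-x&\text{if $x\in[1/4,1]$.}
\end{cases}\]
On the two linear pieces, the bound $d_1\le g_t(d_3)$ is immediate from Proposition~\ref{prop-id}.
The next two subsections deal with the two curved pieces.

\subsection{The concave regime of $g_t$}

Throughout this subsection, we fix $\sigma\in[1/4,1/3]$, take $r$ and $\varepsilon$ from (\ref{eq-par}), and set $\beta=2-r\in(0,1]$.
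Our aim is to bound $d_1-(1+r)d_3$.
For a set $X$ of vertices of an $n$-vertex graph and a weight function $\lambda:X\to\RR$, let
\[\Psi(X,\lambda)=\beta\,t(X)-\frac6n\sum_{v\in X}\lambda(v)^2.\]
By (\ref{eq-var}), the profile of the graph satisfies
\begin{equation}
d_1-(1+r)d_3-\tfrac38=\Psi\left(V,\left|\deg-\tfrac14\right|\right).
\label{eq-start}
\end{equation}

When the neighborhood of a vertex $v\in X$ is deleted from $X$,
the degree of a remaining vertex $u$ drops by
\[c(u,v)=\frac{|X\cap N(u)\cap N(v)|}{n}.\]
The update rule is that \emph{the weight of $u$ moves towards the weight of $v$, by at most $c(u,v)$}.
Formally, for $u\in X\setminus N(v)$ we set
\begin{equation}
\lambda_v(u)=\max\bigl\{\lambda(u)-c(u,v),\ \min\{\lambda(u)+c(u,v),\ \lambda(v)\}\bigr\}.
\label{eq-rule}
\end{equation}

\begin{lemma}
\label{lm-step}
For every non-empty $X$ and every $\lambda:X\to\RR$, there is a vertex $v\in X$ such that
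\begin{equation}
\Psi(X,\lambda)\le\beta\deg_X(v)^3-6\deg_X(v)\lambda(v)^2+\Psi(X\setminus N(v),\lambda_v).
\label{eq-step}
\end{equation}
\end{lemma}

\begin{proof}
We show that the sum of the inequalities (\ref{eq-step}) over all $v\in X$ holds.
The terms with the factor $\beta$ are handled by Lemma~\ref{lm-chase}.
For the other terms, we need
\[\sum_{v\in X}\Bigl(|X\cap N(v)|\,\lambda(v)^2+\sum_{u\in X\setminus N(v)}\lambda_v(u)^2\Bigr)\le|X|\sum_{v\in X}\lambda(v)^2.\]
This follows if every non-adjacent pair $u,v\in X$ satisfies
\[\lambda_v(u)^2+\lambda_u(v)^2\le\lambda(u)^2+\lambda(v)^2.\]
Assume that $\lambda(v)\le\lambda(u)$, and let $\delta=\min\{c(u,v),\lambda(u)-\lambda(v)\}$.
Then $\lambda_v(u)=\lambda(u)-\delta$ and $\lambda_u(v)=\lambda(v)+\delta$.
So the right side exceeds the left side by $2\delta(\lambda(u)-\lambda(v)-\delta)\ge0$.
\end{proof}

Iterating the lemma replaces the graph with a list of numbers.

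\begin{lemma}
\label{lm-parts}
For every graph, there are positive reals $m_1,\ldots,m_k$ with sum one such that its profile satisfies
\begin{equation}
d_1-(1+r)d_3-\tfrac38\le\sum_{i=1}^k\Bigl(\beta m_i^3-6m_i\max\left\{\Lambda,\,m_i-\tfrac14\right\}^2\Bigr),
\label{eq-parts}
\end{equation}
where $\Lambda=\min_i|m_i-1/4|$.
\end{lemma}

\begin{proof}
Start with $X_1=V$ and $\lambda_1=|\deg-1/4|$.
As long as $X_i$ is non-empty, let $v_i$ be a vertex given by Lemma~\ref{lm-step} for $X_i$ and $\lambda_i$, and set
\[m_i=\deg_{X_i}(v_i),\qquad X_{i+1}=X_i\setminus N(v_i),\qquad\lambda_{i+1}=(\lambda_i)_{v_i}.\]
The process stops after some number $k$ of steps.
The numbers $m_i$ are positive and sum to one, and
\begin{equation}
\Psi(V,\lambda_1)\le\sum_{i=1}^k\bigl(\beta m_i^3-6m_i\lambda_i(v_i)^2\bigr).
\label{eq-tele}
\end{equation}
Let $\Lambda_0=\infty$ and $\Lambda_i=\min_{j\le i}|m_j-1/4|$.
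We claim that every $u\in X_i$ satisfies
\begin{equation}
\lambda_i(u)\ge\deg_{X_i}(u)-\tfrac14\quad\text{and}\quad
\lambda_i(u)\ge\min\left\{\left|\deg_{X_i}(u)-\tfrac14\right|,\ \Lambda_{i-1}\right\}.
\label{eq-inv}
\end{equation}
This is clear for $i=1$.
Suppose that it holds for some $i\le k$.
Taking $u=v_i$ gives
\begin{equation}
\lambda_i(v_i)\ge\max\left\{\Lambda_i,\ m_i-\tfrac14\right\}.
\label{eq-pivot}
\end{equation}
Let $u\in X_{i+1}$, and let $c=\deg_{X_i}(u)-\deg_{X_{i+1}}(u)$ be the drop in its degree.
By (\ref{eq-rule}), we have $\lambda_{i+1}(u)\ge\lambda_i(u)-c$, which preserves the first inequality in (\ref{eq-inv}).
By (\ref{eq-rule}), (\ref{eq-inv}) and (\ref{eq-pivot}), we also have
\begin{align*}
\lambda_{i+1}(u)&\ge\min\{\lambda_i(u)+c,\ \lambda_i(v_i)\}\\
&\ge\min\left\{\left|\deg_{X_i}(u)-\tfrac14\right|+c,\ \Lambda_i\right\}
\ge\min\left\{\left|\deg_{X_{i+1}}(u)-\tfrac14\right|,\ \Lambda_i\right\}.
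\end{align*}
This proves the claim, and so (\ref{eq-pivot}) holds for all $i$.
Since $\Lambda_i\ge\Lambda\ge0$, the lemma follows from (\ref{eq-start}), (\ref{eq-tele}) and (\ref{eq-pivot}).
\end{proof}

It remains to bound the right side of (\ref{eq-parts}).

\begin{proposition}
\label{prop-max}
Let $m_1,\ldots,m_k$ be non-negative reals with sum one, and let $\Lambda=\min_i|m_i-1/4|$.
Then the right side of (\ref{eq-parts}) is at most $\beta/16+12\varepsilon^3/r$.
\end{proposition}

\begin{proof}
Denote the right side of (\ref{eq-parts}) by $\Sigma$.
Appending zeros does not decrease $\Sigma$, so we may assume that $k\ge4$.
We keep all lists sorted so that $m_1\ge\cdots\ge m_k$.
The $i$-th term of $\Sigma$ is at most $F(m_i)$, where
\[F(m)=\beta m^3-6m\max\left\{0,\,m-\tfrac14\right\}^2.\]
The function $F$ is increasing and strictly convex on $[0,1/4]$.
It is concave on $[1/4,1]$, where $F''(m)=6-6(6-\beta)m$.
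It is strictly decreasing on $[3/8,1]$, since $F'(3/8)=(27\beta-42)/64<0$.

We first show that, possibly after changing the list, we have $m_3\ge1/4$ and
\begin{equation}
\Sigma\le F(m_1)+F(m_2)+\beta\bigl(m_3^3+(x-m_3)^3\bigr)-6x\left(m_3-\tfrac14\right)^2,
\label{eq-three}
\end{equation}
where $x=1-m_1-m_2$ and $\Sigma$ keeps its original value.

Suppose that $m_3\ge1/4$.
For $i\ge4$ we have $m_i\le1-3m_3$, that is, $1/4-m_i\ge3(m_3-1/4)$.
Hence $\Lambda=m_3-1/4$.
Together with $\sum_{i\ge4}m_i^3\le(x-m_3)^3$, this gives (\ref{eq-three}).

Suppose that $m_3<1/4$.
Replace the list with one that maximizes $\sum_iF(m_i)$
among all sorted lists of $k$ non-negative reals with sum one and $m_3\le1/4$.
By strict convexity, the new list has at most one entry in $(0,1/4)$.
If it had $m_3<1/4$, then $m_4=0$ and $m_1>3/8$, and
moving a small amount from $m_1$ to $m_3$ would increase $\sum_iF(m_i)$.
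So $m_3=1/4$, and (\ref{eq-three}) follows from $\Sigma\le\sum_iF(m_i)$.

Now write $m_1+m_2=1/2+2y$ and $m_3=1/4+w$, so that $y\ge0$ and $x=1/2-2y\ge0$.
The concavity of $F$ on $[1/4,1]$ and the identity $\beta+r=2$ give
\begin{align*}
F(m_1)+F(m_2)&\le2\beta\left(\tfrac14+y\right)^3-12\left(\tfrac14+y\right)y^2,\\
m_3^3+(x-m_3)^3&=2\left(\tfrac14-y\right)^3+3x(w+y)^2,\\
3\beta(w+y)^2-6w^2&=\frac{6\beta}{r}y^2-3r\Bigl(w-\frac{\beta y}{r}\Bigr)^2\le\frac{6\beta}{r}y^2.
\end{align*}
Substituting into (\ref{eq-three}) and using $2-r^2=12\varepsilon$, we obtain
\begin{align*}
\Sigma&\le\beta\Bigl(\frac1{16}+3y^2\Bigr)-(3+12y)y^2+\Bigl(\frac12-2y\Bigr)\frac{6\beta}{r}y^2\\
&=\frac\beta{16}+\frac{3y^2}{r}(2-r^2-8y)
=\frac\beta{16}+\frac{12}{r}\bigl(\varepsilon^3-(y-\varepsilon)^2(2y+\varepsilon)\bigr).
\end{align*}
As $y\ge0$ and $\varepsilon\ge0$, this is at most $\beta/16+12\varepsilon^3/r$.
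\end{proof}

\begin{lemma}
\label{lm-concave}
If $(d_1,d_3)\in S_{13}$ and $d_3=h_{A,3}(\sigma)$, then $d_1\le h_{A,1}(\sigma)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm-parts} and Proposition~\ref{prop-max}, the profile of every graph, and hence every point of $S$, satisfies
\[d_1-(1+r)d_3\le\frac38+\frac\beta{16}+\frac{12\varepsilon^3}{r}=\frac12-\frac r{16}+\varepsilon^2\Bigl(\frac2r-r\Bigr).\]
By (\ref{eq-hA}), the right side equals $h_{A,1}(\sigma)-(1+r)h_{A,3}(\sigma)$.
\end{proof}

\subsection{The convex regime of $g_t$}

Here we compare the polynomial from Lemma~\ref{lm-fisher} with that of the extremal graphon, which has a double root.

\begin{lemma}
\label{lm-convex}
Let $\sigma\in[1/3,1/2]$.
If $(d_1,d_3)\in S_{13}$ and $d_3=h_{B,3}(\sigma)$, then $d_1\le h_{B,1}(\sigma)$.
\end{lemma}

\begin{proof}
Suppose that a point $(d_0,d_1,d_2,d_3)\in S$ has $d_3=h_{B,3}(\sigma)$ and $d_1=h_{B,1}(\sigma)+\delta$ with $\delta>0$.
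Eliminating $d_0$, we can write its polynomial $P$ as
\begin{equation}
P(z)=1-z+\frac{z^2}{6}\bigl((1-d_3)(3-z)+d_1(z-1)+d_2(z-2)\bigr).
\label{eq-P}
\end{equation}
The union of cliques of measures $\sigma,\sigma,1-2\sigma$ has the same triangle density and no cherries, and
its polynomial is $(1-\sigma z)^2(1-(1-2\sigma)z)$.
Therefore
\[P(z)=(1-\sigma z)^2\bigl(1-(1-2\sigma)z\bigr)+\frac{z^2}{6}\bigl(\delta(z-1)+d_2(z-2)\bigr).\]
The first summand is non-negative on $[2,1/\sigma]$ and has a double root at $1/\sigma$.
The second summand and its derivative are positive for $z\ge2$.
Hence $P>0$ on $[2,1/\sigma]$ and $P'(1/\sigma)>0$.

For $z\in(0,2]$, the bracket in (\ref{eq-P}) equals $d_0(3-z)+2d_1+d_2$, which is at least
\[d_0+2d_1+d_2=1+d_1-d_3=\tfrac32+\tfrac32(1-2\sigma)^2(4\sigma-1)+\delta>\tfrac32.\]
So $P(z)>(1-z/2)^2\ge0$ for these $z$.
Thus $P$ is positive on $[0,1/\sigma]$ and $P'(1/\sigma)>0$, which contradicts Lemma~\ref{lm-fisher}.
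\end{proof}

\subsection{The projection $S_{13}$}

We can now prove the main theorem of~\cite{gghhkv}.

\begin{theorem}
\label{thm-tr-cc}
$S_{13}=\{(d_1,d_3):\ 0\le d_3\le1,\ 0\le d_1\le g_t(d_3)\}$.
\end{theorem}

\begin{proof}
Every point of $S_{13}$ satisfies $d_1\le g_t(d_3)$.
This follows from Proposition~\ref{prop-id} when $d_3\le1/16$ or $d_3\ge1/4$,
from Lemma~\ref{lm-concave} when $1/16<d_3<1/9$, and
from Lemma~\ref{lm-convex} when $1/9\le d_3<1/4$.

For the other inclusion, recall that $S$ is closed and $g_t$ is continuous.
By Proposition~\ref{prop-fill}, it is enough to find a graphon with $d_1=g_t(d_3)$ for each $d_3\in(0,1)$.
For $d_3\in[1/16,1/4]$, such graphons were given at the start of this section.
Unions of two cliques have $d_1=1-d_3$ and cover all $d_3\in[1/4,1]$.
Finally, split $[0,1]$ into four equal parts arranged in two pairs.
Take the value $p$ inside each part, $1-p$ between paired parts, and zero elsewhere.
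All degrees are $1/4$, so $d_1=3d_3+3/8$ by (\ref{eq-var}).
As $p$ goes from $0$ to $1$, the triangle density moves continuously from $0$ to $1/16$.
\end{proof}

\section{Cherry vs.~co-cherry projection}
\label{sec-ch-cc}

This projection is cut out by Goodman's bound.

\begin{theorem}
\label{thm-ch-cc}
$S_{12}=\{(d_1,d_2):\ d_1\ge0,\ d_2\ge0,\ d_1+d_2\le3/4\}$.
\end{theorem}

\begin{proof}
The inequality $d_1+d_2\le3/4$ follows from (\ref{eq-goodman}).
For the converse, fix $b\in(0,1]$ and let $q\in[b,1]$.
Consider the graphon with two parts of measures $(1\pm b/q)/2$
that equals $(1+q)/2$ inside the parts and $(1-q)/2$ between them.
Its degrees are $(1\pm b)/2$, so $d_1+d_2=\frac34(1-b^2)$ by (\ref{eq-goodman}).
For $q=1$ it is a union of two cliques, and $d_2=0$.
For $q=b$ it is a constant larger than $1/2$, and $d_2\ge d_1$.
By continuity, we obtain all points with $d_1+d_2=\frac34(1-b^2)$ and $d_1\ge d_2\ge0$.
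Complements give the points with $d_2\ge d_1\ge0$, and the points with $d_1+d_2=3/4$ follow since $S$ is closed.
\end{proof}

\section{Triangle vs.~cherry projection}
\label{sec-tr-ch}

For $a\in(0,1/2]$, let $M_a$ be the complement of the union of $\lfloor1/a\rfloor$ cliques of measure $a$ and
one clique on the remaining measure, and let $M_0=1$.
Every $e\in[1/2,1]$ is the edge density of exactly one $M_a$; let $g_R(e)$ be the triangle density of this graphon.
The function $g_R$ is an increasing bijection from $[1/2,1]$ to $[0,1]$.
Razborov's theorem~\cite{razborov08} states that $d_3\ge g_R(e)$
for every point of $S$ whose edge density $e=(d_1+2d_2+3d_3)/3$ is at least $1/2$.

\begin{theorem}
\label{thm-tr-ch}
$S_{23}=\{(d_2,d_3):\ 0\le d_3\le1,\ 0\le d_2\le\frac32(g_R^{-1}(d_3)-d_3)\}$.
\end{theorem}

\begin{proof}
As in~\cite{gghhkv}, Razborov's theorem gives $\frac23d_2+d_3\le e\le g_R^{-1}(d_3)$.
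The graphons $M_a$ have $d_1=0$, so they satisfy both inequalities with equality.
Proposition~\ref{prop-fill} and the closedness of $S$ give the remaining points.
\end{proof}

\section{Concluding remarks}
\label{sec-concl}

The update rule (\ref{eq-rule}) is what makes the bound in the concave regime tight.
With frozen weights, a last small set of vertices could have weight zero while three larger sets precede it,
and the bound would be too weak.
Under (\ref{eq-rule}), these vertices gain weight as their neighbors are deleted.
The term $\Lambda$ in (\ref{eq-parts}) records this gain.

The original argument for the concave regime starts by showing that adjacent vertices of an optimal graphon
have equal degrees~\cite[Lemma~7]{gghhkv}.
We could not confirm one step of that proof.
In the inequality obtained there by moving an edge inside a cherry,
our count gives the coefficients $2$ and $\alpha-1$ in place of $1$ and $\alpha$.
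The present proof uses no statement from~\cite{gghhkv}, so Theorem~\ref{thm-tr-cc} does not depend on this step.
We have not addressed the structure of all graphons on the boundaries, which is discussed in the last section of~\cite{gghhkv}.

\begin{thebibliography}{99}
\bibitem{cd}
T.-W.~Chao and Z.~Dong:
{\em A simple proof of the Gan--Loh--Sudakov conjecture\/},
arXiv:2201.05181.
\bibitem{chase}
Z.~Chase:
{\em The maximum number of triangles in a graph of given maximum degree\/},
Adv. Comb. (2020), Paper No.~10.
\bibitem{cgltY}
Y.-H.~Chen, S.-C.~Gong, C.~Lu, Z.~Tu and L.-T.~Yuan:
{\em The maximum number of triangles in regular graphs\/},
arXiv:2610.39461.
\bibitem{fisher}
D.~C.~Fisher:
{\em Lower bounds on the number of triangles in a graph\/},
J. Graph Theory {\bf 13} (1989), 505--512.
\bibitem{gghhkv}
R.~Glebov, A.~Grzesik, P.~Hu, T.~Hubai, D.~Kr\'al' and J.~Volec:
{\em Densities of 3-vertex graphs\/},
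arXiv:1610.02446.
\bibitem{goodman}
A.~W.~Goodman:
{\em On sets of acquaintances and strangers at any party\/},
Amer. Math. Monthly {\bf 66} (1959), 778--783.
\bibitem{hm}
H.~Hajiabolhassan and M.~L.~Mehrabadi:
{\em On clique polynomials\/},
Australas. J. Combin. {\bf 18} (1998), 313--316.
\bibitem{hlnps}
H.~Huang, N.~Linial, H.~Naves, Y.~Peled and B.~Sudakov:
{\em On the 3-local profiles of graphs\/},
J. Graph Theory {\bf 76} (2014), 236--248.
\bibitem{lmr}
X.~Liu, D.~Mubayi and C.~Reiher:
{\em The feasible region of induced graphs\/},
J. Combin. Theory Ser. B {\bf 158} (2023), 105--135.
\bibitem{lo}
A.~Lo:
{\em Cliques in graphs with bounded minimum degree\/},
Combin. Probab. Comput. {\bf 21} (2012), 457--482.
\bibitem{ls}
L.~Lov\'asz and B.~Szegedy:
{\em Limits of dense graph sequences\/},
J. Combin. Theory Ser. B {\bf 96} (2006), 933--957.
\bibitem{pr}
O.~Pikhurko and A.~Razborov:
{\em Asymptotic structure of graphs with the minimum number of triangles\/},
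Combin. Probab. Comput. {\bf 26} (2017), 138--160.
\bibitem{razborov07}
A.~Razborov:
{\em Flag algebras\/},
J. Symbolic Logic {\bf 72} (2007), 1239--1282.
\bibitem{razborov08}
A.~Razborov:
{\em On the minimal density of triangles in graphs\/},
Combin. Probab. Comput. {\bf 17} (2008), 603--618.
\bibitem{ss}
A.~D.~Scott and A.~D.~Sokal:
{\em The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma\/},
J. Stat. Phys. {\bf 118} (2005), 1151--1261.
\bibitem{shearer}
J.~B.~Shearer:
{\em A note on the independence number of triangle-free graphs, II\/},
J. Combin. Theory Ser. B {\bf 53} (1991), 300--307.
\end{thebibliography}
\end{document}
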